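\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\veps}{\varepsilon}

\title{Purification threshold and critical entropy\\ of monitored quantum trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a quantum circuit on a binary tree in which each node merges two $q$-level systems into one and makes a measurement whose outcome follows the Born rule. For $q=2$, Feng, Nahum and Skinner predicted a measurement-induced phase transition from a linearized recursion. For every $q$ and every non-degenerate unitarily invariant node, we prove that the linearized recursion gives the exact threshold and that the transition is continuous. At distance $\veps$ above the threshold, the entropy of the output is $\veps^{-1}e^{-\kappa/\sqrt\veps}$ up to a bounded factor, with $\kappa$ explicit. At the threshold, we find its stretched exponential decay with the depth.

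\medskip
\noindent\textbf{Keywords:} measurement-induced phase transition; random tensor networks; recursive distributional equations.

\noindent\textbf{AMS MSC:} 60J80; 82B26; 81P40.
\end{abstract}

\section{Introduction}

A \emph{monitored quantum circuit} alternates random unitary gates, which create entanglement, with measurements, which destroy it. Li, Chen and Fisher \cite{LCF} and Skinner, Ruhman and Nahum \cite{SRN} found that this competition produces a phase transition. Gullans and Huse \cite{GH} described it as a \emph{purification transition}: a mixed input becomes pure under strong monitoring and stays mixed under weak monitoring. See \cite{FKNV} for a survey.

For generic gates, the most precise predictions concern circuits shaped as trees. Nahum, Roy, Skinner and Ruhman \cite{NRSR} analyzed trees of qubits with postselected outcomes. Feng, Nahum and Skinner \cite{FNS} then introduced the \emph{collapse process}, in which the outcomes are sampled from the Born rule. These works linearize a recursion near the pure states and apply travelling wave heuristics. They predict the critical point and an essential singularity of the order parameter. A transition of this type has since been studied on a quantum computer \cite{FCKS}. We know of no proof of these predictions. In this paper we solve the Born rule problem, for qubits and in every higher dimension.

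\paragraph{The collapse process}

Fix an integer $q\ge2$. A \emph{state} is a positive semidefinite $q\times q$ matrix $\rho$ of trace $1$. It is \emph{pure} if it has rank one. We measure its distance from the pure states by
\[
S(\rho)=-\tr(\rho\ln\rho)\qquad\text{and}\qquad Z(\rho)=1-\|\rho\|,
\]
where $\|\rho\|$ is the largest eigenvalue.

Consider the linear maps $T:\dC^q\otimes\dC^q\to\dC^q$ with $\tr T^*T=1$. A \emph{node law} is a measure $\nu$ of total mass $q^2$ on this sphere which is invariant under
\begin{equation}\label{eq:inv}
T\mapsto U_0\,T\,(U_1\otimes U_2),\qquad U_0,U_1,U_2\in U(q).
\end{equation}
Schur's lemma gives $\int T^*T\,d\nu=I$. We write $T[\rho,\rho']=T(\rho\otimes\rho')T^*$. A node which receives two states $\rho,\rho'$ draws $T$ from the probability measure $\tr(T[\rho,\rho'])\,\nu(dT)$, and it emits the state $T[\rho,\rho']/\tr(T[\rho,\rho'])$. Here $T$ records both the random gates and the outcome of the measurement. Any family of Kraus operators $K_j$ with $\sum K_j^*K_j=I$ gives a node law: put mass $\tr K_j^*K_j$ on the normalization of $K_j$, and randomize the three legs by Haar unitaries. This covers nodes made of Haar gates and of weak or projective measurements.

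We place such a node at each internal vertex of a binary tree of depth $n$, and the maximally mixed state at each leaf. Let $\rho_n$ be the state emitted at the root. Thus $\rho_0=I/q$, and $\rho_{n+1}$ is the output of a node which receives two independent copies of $\rho_n$. The order parameter is
\[
S_n=\dE\,S(\rho_n).
\]
It is the mean entanglement entropy between the root and a reference system which purifies the leaves. We will see in Lemma \ref{le:mono} that $S_n$ is non-increasing and that $\rho_n$ converges in law. We denote the limits by $S_\infty$ and $\rho_\infty$.

Write $T_{kij}=\langle e_k,T(e_i\otimes e_j)\rangle$. We call $T$ \emph{split} if it is the product of a vector in one of the three indices and a matrix in the other two. The output of a split tensor depends on at most one input. We call $\nu$ \emph{branching} if it is not carried by the split tensors.

Freezing one of the two inputs at $e_1$ gives the $q\times q$ matrices
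\[
M_1=(T_{ki1})_{k,i}\qquad\text{and}\qquad M_2=(T_{k1j})_{k,j}.
\]
Let $a_i$ be the squared norm of the first row of $M_i$. Let $b_i$ be the squared distance from its second row to the span of the first. We set
\begin{equation}\label{eq:defLambda}
\Lambda=\int(b_1+b_2)\,d\nu,\qquad
\sigma^2=\frac1\Lambda\int\Big(b_1\ln^2\frac{a_1}{b_1}+b_2\ln^2\frac{a_2}{b_2}\Big)d\nu .
\end{equation}
In the recursion linearized near the pure states, the mean of $Z$ is multiplied by $\Lambda$ at each generation. If $\nu$ is branching, then $\Lambda$ and $\sigma$ are positive and finite. Our first theorem says that the linearized recursion decides the phase.

\begin{theorem}\label{th:threshold}
Let $\nu$ be a branching node law. If $\Lambda\le1$, then $S_\infty=0$, and $S_n\le C\Lambda^n$ for a constant $C$ which depends only on $q$. If $\Lambda>1$, then $S_\infty>0$.
\end{theorem}

The condition $\Lambda>1$ plays the role of the Kesten--Stigum condition for broadcasting on trees. There, the linear criterion is exact for the symmetric binary channel \cite{BRZ,EKPS}, but it fails for the Potts channel with five colors or more \cite{Sly}. Likewise, nothing in the linearization excludes a mixed fixed point far from the pure states when $\Lambda\le1$. Theorem \ref{th:threshold} shows that there is none, however large $q$ is.

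The proof rests on an inequality for tensors with three indices, Lemma \ref{le:key}. It is close in spirit to the dual monogamy inequality of Gour, Bandyopadhyay and Sanders \cite{GBS}, where the third party makes the best possible measurement. In our inequality the third party measures at random, and this is what makes the bound match the linearized recursion.

Our second theorem gives the order parameter near the threshold, up to a bounded factor.

\begin{theorem}\label{th:near}
Let $\cK$ be a weakly compact set of branching node laws. There are constants $\veps_0,c_0,c_1>0$ such that, for all $\nu\in\cK$ with $\veps=\Lambda-1\in(0,\veps_0)$,
\[
\frac{c_0}{\veps}\exp\Big(-\frac{\pi\sigma}{\sqrt{8\veps}}\Big)\le S_\infty\le\frac{c_1}{\veps}\exp\Big(-\frac{\pi\sigma}{\sqrt{8\veps}}\Big).
\]
Moreover, for each $\theta\in(0,1)$, the quantity $(\dE Z(\rho_\infty)^\theta)^{1/\theta}$ lies between two positive multiples of $\exp(-\pi\sigma/\sqrt{8\veps})$, which depend only on $\cK$ and $\theta$.
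\end{theorem}

An essential singularity of this form was predicted for $q=2$ in \cite{NRSR,FNS}. Similar singularities have been proved for the killed branching random walk \cite{GHS,BG}, for predator-prey dynamics on trees \cite{Bo} and for the $\mathbb H^{2|2}$ model on trees \cite{PW}.

We take our strategy from Bordenave's analysis of the chase-escape process \cite{Bo}, which builds on \cite{BD,MMQ,BG}. A recursive equation on the tree is compared, from above and from below, with its linearization. Just above the threshold, the linearized equation has solutions which oscillate with a frequency $\omega$ of order $\sqrt\veps$. The logarithm of the order parameter is then read off from the length of one oscillation.

In \cite{Bo} the recursion reduces to an ordinary differential equation. Here the unknown is the law of a matrix, and the oscillating solutions are spherical functions on the cone of positive matrices. We test the recursion against these functions and estimate the nonlinear term in the resulting identity. Identities of this kind were used for Fisher--KPP fronts in \cite{BBD}. The nonlinear term turns out to vanish after a quarter of a period, where \cite{Bo} has half a period. This agrees with the observation in \cite{FNS} that the Born rule is a borderline case.

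The same comparison gives the speed of purification at the threshold.

\begin{theorem}\label{th:crit}
Let $\nu$ be a branching node law with $\Lambda=1$. As $n\to\infty$,
\[
\ln S_n\sim-\Big(\frac{3\pi^2\sigma^2n}{8}\Big)^{1/3}.
\]
\end{theorem}

The exponent $1/3$ is the one expected from \cite{NRSR}. It is also that of Kesten's critical branching Brownian motion with absorption \cite{Kes}.

\paragraph{The Haar circuit}

In the following example all constants are explicit. The node applies a Haar unitary of $\dC^q\otimes\dC^q$, then measures and discards the second system. With probability $p$, it also measures the remaining system in a Haar random basis. Put
\[
p_c=\frac{q-1}{2q}\qquad\text{and}\qquad v_q=\sum_{k=q}^{q^2-1}\frac1{k^2}.
\]

\begin{corollary}\label{cor:haar}
For the Haar circuit, $S_\infty>0$ if and only if $p<p_c$. As $p\uparrow p_c$,
\[
\ln S_\infty=-\pi\sqrt{\frac{(q+1)\,v_q}{8q\,(p_c-p)}}+\ln\frac1{p_c-p}+O(1).
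\]
At $p=p_c$, we have $\ln S_n\sim-(3\pi^2v_qn/4)^{1/3}$.
\end{corollary}

For qubits, $p_c=1/4$ and $v_2=13/36$. For every $q$, the threshold is strictly below the value $1/2$ at which the measured edges disconnect the tree, and it tends to $1/2$ as $q\to\infty$. Postselected outcomes, nodes with more than two inputs and circuits with cycles are not treated in this paper.

In Section \ref{sec:rde}, we solve the linearized equation. Section \ref{sec:pure} proves Theorem \ref{th:threshold} for $\Lambda\le1$. Section \ref{sec:defect} estimates the nonlinear term. In Section \ref{sec:proofs} we finish the proofs of the three theorems, and in Section \ref{sec:haar} we prove the corollary. An appendix contains three elementary facts on randomly rotated tensors.

\section{The recursive equation}\label{sec:rde}

Throughout, $\cK$ is a weakly compact set of branching node laws and $\nu\in\cK$. For Theorems \ref{th:threshold} and \ref{th:crit} we take $\cK=\{\nu\}$. The letters $c,C$ denote positive constants which depend only on $q$ and $\cK$, and a subscript indicates any further dependence. We write $x\asymp y$ for $cy\le x\le Cy$. A prime on a random variable denotes an independent copy.

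\subsection{Convergence of the output}

We extend any function $\varphi$ on the states to all positive semidefinite matrices by the rule $\varphi(tW)=t\varphi(W)$ for $t\geq0$. This extension preserves continuity and concavity. The definition of the process then reads
\begin{equation}\label{eq:rde}
\dE\varphi(\rho_{n+1})=\dE\int\varphi(T[\rho_n,\rho_n'])\,d\nu .
\end{equation}

\begin{lemma}\label{le:mono}
If $\varphi$ is continuous and concave, then $\dE\varphi(\rho_n)$ is non-increasing in $n$. The state $\rho_n$ converges in law to a limit $\rho_\infty$. For continuous $\varphi$, equation \eqref{eq:rde} also holds for $n=\infty$, with $\infty+1=\infty$.
\end{lemma}

\begin{proof}
By invariance, $\dE\rho_1=I/q$. Jensen's inequality gives $\dE\varphi(\rho_1)\le\varphi(\rho_0)$. The function $\int\varphi(T[\rho,\rho'])\,d\nu$ is continuous, and it is concave in each of $\rho$ and $\rho'$. Applying the induction hypothesis to one variable at a time proves the monotonicity. Every polynomial on the compact set of states is a difference of two concave functions, so all moments of $\rho_n$ converge. We then let $n\to\infty$ in \eqref{eq:rde}.
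\end{proof}

\subsection{Spherical functions}

For a positive semidefinite matrix $W$ of size at least $2$, put
\[
a(W)=W_{11},\qquad b(W)=\min_{t\in\dC}\,\langle e_2-te_1,W(e_2-te_1)\rangle .
\]
The product $ab$ is the determinant of the upper left $2\times2$ block of $W$. We denote this block by $\Pi(W)$. In \eqref{eq:defLambda}, $a_i=a(M_iM_i^*)$ and $b_i=b(M_iM_i^*)$.

For $0<\operatorname{Re}\beta\le1$, let $h_\beta=a^{1-\beta}b^\beta$ if $ab>0$, and $h_\beta=0$ otherwise. With $U$ a Haar unitary of the same size as $W$, we define
\[
F_\beta(W)=\dE\,h_\beta(UWU^*)\quad\text{in size $q$},\qquad f_\beta(W)=\dE\,h_\beta(UWU^*)\quad\text{in size $2$}.
\]
These are classical spherical functions \cite{Hel}; we prove the few properties that we need. They are homogeneous of degree one, they vanish on matrices of rank at most one, and they are bounded in modulus by $\tr W$. Moreover,
\begin{equation}\label{eq:Ff}
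F_\beta(W)=\dE\,f_\beta(\Pi(UWU^*)).
\end{equation}
If $W\ne0$, then $a(UWU^*)>0$ almost surely, so $F_1(W)=\dE\,b(UWU^*)$. The function $a$ is linear and $b$ is concave. Hence, for real $\beta\in(0,1]$, the functions $F_\beta$ and $f_\beta$ are concave. Being homogeneous and non-negative, they are also superadditive and non-decreasing.

Let $W$ be a $2\times2$ matrix with eigenvalues $w_1\ge w_2$. Then $a(UWU^*)$ is uniform on $[w_2,w_1]$, and $ab=w_1w_2$. An integration gives
\begin{equation}\label{eq:gamma}
f_\beta(W)=w_1\gamma_\beta(w_2/w_1),\qquad\gamma_\beta(x)=\frac{x^\beta-x^{2-\beta}}{2(1-\beta)(1-x)},
\end{equation}
with the values at $x=1$ and at $\beta=1$ defined by continuity. On the line $\beta=1+i\omega$, this function is real and oscillates:
\begin{equation}\label{eq:sine}
\gamma_{1+i\omega}(x)=\frac{x}{1-x}\,u_\omega\Big(\ln\frac1x\Big),\qquad u_\omega(t)=\frac{\sin(\omega t)}{\omega},\qquad u_0(t)=t .
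\end{equation}
For $\theta\in[3/4,1)$, we set $\cB_\theta=\{\theta\}\cup\{1+i\omega:0\le\omega\le1\}$. These formulas show that
\begin{equation}\label{eq:gammabound}
|\gamma_\beta(x)|\le C_\theta x^\theta,\qquad|\gamma_\beta'(x)|\le C_\theta x^{\theta-1}\qquad(\beta\in\cB_\theta,\ 0<x\le1).
\end{equation}

\begin{lemma}\label{le:size}
Let $\theta\in[3/4,1)$. The constants below depend only on $q$ and $\theta$.
\begin{enumerate}
\item[(i)] If $\beta\in\cB_\theta$, $W,B\ge0$ and $\tr(W+B)\le1$, then
\[
|F_\beta(W+B)-F_\beta(W)|\le C_\theta(\tr B)^\theta .
\]
The same bound holds for $f_\beta$.
\item[(ii)] Let $\rho$ be a state and $Z=Z(\rho)$. Then $c_\theta Z^\theta\le F_\theta(\rho)\le C_\theta Z^\theta$ and
\[
F_1(\rho)\asymp Z\ln(e/Z)\asymp S(\rho).
\]
The smaller eigenvalue $w_2$ of $\Pi(U\rho U^*)$ satisfies $\dE w_2\ge cZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Ff}, it is enough to treat $f_\beta$. On the convex set $\{0<w_2\le w_1\le1\}$, the partial derivatives of $w_1\gamma_\beta(w_2/w_1)$ are bounded by $C_\theta$ and $C_\theta w_2^{\theta-1}$ respectively. Adding $B$ increases each eigenvalue by at most $\tr B$. We integrate along the segment which joins the two pairs of eigenvalues.

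(ii) We may assume that $\rho=\diag(r_1,\dots,r_q)$ with $r_1\ge r_2\ge\cdots$. Then $r_1\ge1/q$ and $Z/q\le r_2\le Z$. The eigenvalues of $\Pi(U\rho U^*)$ satisfy $w_1\le1$ and, by interlacing, $w_2\le Z$. On the other hand,
\[
w_1\ge r_1|U_{11}|^2,\qquad w_2\ge w_1w_2\ge r_1r_2\,|U_{11}U_{22}-U_{12}U_{21}|^2,
\]
by the Cauchy--Binet formula. So with probability at least $c$, we have $w_1\ge c$ and $w_2\ge cZ$. Since $f_\beta$ is non-decreasing, \eqref{eq:Ff} gives $F_\beta(\rho)\asymp\gamma_\beta(Z)$ for $\beta\in\{\theta,1\}$. Now $\gamma_\theta(Z)$ is of order $Z^\theta$, and $\gamma_1(Z)\asymp Z\ln(e/Z)$. Finally, let $H$ be the binary entropy. Then $H(Z)\le S(\rho)\le H(Z)+Z\ln q$, and $Z\le1-1/q$.
\end{proof}

\subsection{The linearized equation}

We define
\[
\lambda_i(\beta)=\int h_\beta(M_iM_i^*)\,d\nu=\int F_\beta(M_iM_i^*)\,d\nu,\qquad\Lambda(\beta)=\lambda_1(\beta)+\lambda_2(\beta).
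\]
Thus $\Lambda(1)=\Lambda$ and $|\lambda_i(\beta)|\le q^2$. When one of the two inputs is pure, the spherical functions diagonalize the recursion exactly.

\begin{lemma}\label{le:eigen}
For every state $\rho$ and every $\psi\in\dC^q$,
\[
\int F_\beta(T[\rho,\psi\psi^*])\,d\nu=\lambda_1(\beta)|\psi|^2F_\beta(\rho),\qquad
\int F_\beta(T[\psi\psi^*,\rho])\,d\nu=\lambda_2(\beta)|\psi|^2F_\beta(\rho).
\]
\end{lemma}

\begin{proof}
Write a square matrix as $M=RQ$, with $R$ lower triangular and $Q$ unitary. The map $W\mapsto RWR^*$ multiplies $a$ by $|R_{11}|^2$ and $ab$ by $|R_{11}R_{22}|^2$. Hence $h_\beta(RWR^*)=h_\beta(MM^*)h_\beta(W)$, and
\[
\dE\,h_\beta(MU\rho U^*M^*)=h_\beta(MM^*)F_\beta(\rho).
\]
By invariance and homogeneity we may take $\psi=e_1$. Then $T[\rho,\psi\psi^*]=M_1\rho M_1^*$. The distribution of $M_1$ is invariant under left and right multiplication by unitaries, so integrating the last display gives the first identity. The second is proved in the same way.
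\end{proof}

The nonlinear part of the recursion is measured by the \emph{defect}
\begin{equation}\label{eq:defD}
D_\beta(\rho,\rho')=\lambda_1(\beta)F_\beta(\rho)+\lambda_2(\beta)F_\beta(\rho')-\int F_\beta(T[\rho,\rho'])\,d\nu .
\end{equation}
With $m_n(\beta)=\dE F_\beta(\rho_n)$, equation \eqref{eq:rde} becomes
\begin{equation}\label{eq:main}
m_{n+1}(\beta)=\Lambda(\beta)\,m_n(\beta)-\dE D_\beta(\rho_n,\rho_n'),\qquad0\le n\le\infty .
\end{equation}

\begin{lemma}\label{le:Lambda}
Assume that $\Lambda\ge1$. Then $\sigma\asymp1$, and $\Lambda(\theta)\ge1+c(1-\theta)^2$ for $\theta\in[3/4,1)$. The function $\mu(\omega)=\Lambda(1+i\omega)$ is real and continuous, and
\[
\mu(\omega)=\Lambda\,(1-\sigma^2\omega^2/2)+O(\omega^4).
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the sum over $i=1,2$ of the images of the measures $b_i\,d\nu$ under $\ln(a_i/b_i)$. Then
\[
\Lambda(\beta)=\int e^{(1-\beta)t}\,\kappa(dt),\qquad\Lambda\sigma^2=\int t^2\,\kappa(dt).
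\]
By \eqref{eq:sine}, $\Lambda(1+i\omega)$ is real for all $\omega$, so $\kappa$ is symmetric. Hence $\int\cosh(t/2)\,\kappa(dt)=\Lambda(1/2)\le2q^2$, and all moments of $\kappa$ are bounded. The quantity $\Lambda\sigma^2$ is lower semicontinuous in $\nu$. By Lemma \ref{le:app}(iii) it is positive on $\cK$, so it is bounded below on $\cK$. It remains to use $\cosh x\ge1+x^2/2$ and $\cos x=1-x^2/2+O(x^4)$.
\end{proof}

\section{Proof of Theorem \ref{th:threshold}: the pure phase}\label{sec:pure}

We show that the defect $D_1$ is non-negative everywhere, and not only near the pure states.

\subsection{An inequality for tensors with three indices}

For two vectors, or two matrices with the Hilbert--Schmidt norm, put
\[
d(Y,X)=\min_{t\in\dC}|Y-tX| .
\]
Let $g$ be a standard complex Gaussian vector of $\dC^q$, so that $\dE gg^*=I$.

\begin{lemma}\label{le:key}
For all $q\times q$ complex matrices $X$ and $Y$,
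\[
d(Y,X)^2\le\dE\,d(Yg,Xg)^2+\dE\,d(Y^{\mathsf T}g,X^{\mathsf T}g)^2 .
\]
The inequality is strict if $X$ has rank at least $2$ and $Y\notin\dC X$.
\end{lemma}

\begin{proof}
The case $X=0$ is clear. Both sides are unchanged if we rescale $X$, if we add a multiple of $X$ to $Y$, or if we replace $(X,Y)$ by $(UXV,UYV)$ with $U,V$ unitary. We may therefore assume that
\[
X=\diag(\sqrt{p_1},\dots,\sqrt{p_q}),\qquad\sum_ip_i=1,\qquad\sum_i\sqrt{p_i}\,Y_{ii}=0 .
\]
The left side is then $|Y|^2$. The variables $\xi_i=|g_i|^2$ are independent exponentials of mean $1$. Set
\[
\Sigma=|Xg|^2=\sum_ip_i\xi_i,\qquad k_{ij}=\dE\,\frac{\xi_i\xi_j}{\Sigma}.
\]
We have $d(Yg,Xg)^2=|Yg|^2-|\sum_{i,j}\sqrt{p_i}\,Y_{ij}\bar g_ig_j|^2/\Sigma$. Averaging over the phases of the $g_i$ gives
\[
\dE\,d(Yg,Xg)^2=|Y|^2-\sum_{i\ne j}p_ik_{ij}|Y_{ij}|^2-\sum_{i,j}\sqrt{p_ip_j}\,k_{ij}Y_{ii}\overline{Y_{jj}} .
\]
We add the same formula for $Y^{\mathsf T}$. The lemma is reduced to
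\begin{equation}\label{eq:goal}
\sum_{i\ne j}(p_i+p_j)k_{ij}|Y_{ij}|^2+2\sum_{i,j}\sqrt{p_ip_j}\,k_{ij}Y_{ii}\overline{Y_{jj}}\le|Y|^2 .
\end{equation}

\emph{Off-diagonal entries.} Let $i\ne j$ with $p_i+p_j>0$, and put $t=p_i/(p_i+p_j)$. By the convexity of $1/x$,
\[
(p_i+p_j)\frac{\xi_i\xi_j}{\Sigma}\le\frac{\xi_i\xi_j}{t\xi_i+(1-t)\xi_j}\le t\xi_j+(1-t)\xi_i .
\]
Hence $(p_i+p_j)k_{ij}\le1$. Suppose that at least two weights $p_l$ are positive. If $0<t<1$, the second inequality is almost surely strict, and otherwise the first one is. So in that case $(p_i+p_j)k_{ij}<1$ for all $i\ne j$.

\emph{Diagonal entries.} Since $\Sigma$ is not constant, the Cauchy--Schwarz inequality gives
\[
k_{ij}>\frac{(\dE\,\xi_i\xi_j)^2}{\dE\,\xi_i\xi_j\Sigma}=
\begin{cases}1/(1+p_i+p_j)&\text{if }i\ne j,\\ 2/(1+2p_i)&\text{if }i=j.\end{cases}
\]
Thus $k=\min_{i,j}k_{ij}>1/2$. Also, $\sum_jp_jk_{ij}=\dE\xi_i=1$. Because $\sum_i\sqrt{p_i}\,Y_{ii}=0$, we may subtract $k$ from every $k_{ij}$ in the second sum of \eqref{eq:goal}. Using $2\sqrt{p_ip_j}\,|Y_{ii}Y_{jj}|\le p_j|Y_{ii}|^2+p_i|Y_{jj}|^2$, we get
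\[
\sum_{i,j}\sqrt{p_ip_j}\,(k_{ij}-k)Y_{ii}\overline{Y_{jj}}\le\sum_{i,j}(k_{ij}-k)\,p_j|Y_{ii}|^2=(1-k)\sum_i|Y_{ii}|^2 .
\]
Since $2(1-k)<1$, this proves \eqref{eq:goal}. The inequality is strict when $X$ has rank at least $2$ and $Y\ne0$.
\end{proof}

\subsection{The sign of the defect}

We will use the three minors
\begin{gather*}
\Delta_0=T_{111}T_{122}-T_{112}T_{121},\\
\Delta_1=T_{111}T_{221}-T_{121}T_{211},\qquad\Delta_2=T_{111}T_{212}-T_{112}T_{211}.
\end{gather*}
By Lemma \ref{le:app}(i), they are simultaneously non-zero on a set of positive $\nu$-measure.

\begin{proposition}\label{pr:sign}
For all states $\rho,\rho'$, we have $D_1(\rho,\rho')\ge0$. If neither state is pure, then $D_1(\rho,\rho')>0$.
\end{proposition}

\begin{proof}
By invariance, we may take $\rho$ and $\rho'$ diagonal, with non-increasing entries $(r_i)$ and $(r_j')$. Let
\[
X_{ij}=T_{1ij}\sqrt{r_ir_j'},\qquad Y_{ij}=T_{2ij}\sqrt{r_ir_j'} .
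\]
The block $\Pi(T[\rho,\rho'])$ is the Gram matrix of $X$ and $Y$. Put $\psi=\sqrt\rho\,g$ and $\psi'=\sqrt{\rho'}\,g$. (These vectors generate the Scrooge ensembles of $\rho$ and $\rho'$ \cite{JRW}.) The block $\Pi(T[\rho,\psi'\psi'^*])$ is the Gram matrix of $Xg$ and $Yg$. The block $\Pi(T[\psi\psi^*,\rho'])$ is that of $X^{\mathsf T}g$ and $Y^{\mathsf T}g$. So Lemma \ref{le:key} reads
\[
b(T[\rho,\rho'])\le\dE\,b(T[\rho,\psi'\psi'^*])+\dE\,b(T[\psi\psi^*,\rho']).
\]
We integrate against $\nu$. Invariance under $U_0$ turns $b$ into $F_1$. Since $\dE|\psi|^2=\dE|\psi'|^2=1$, Lemma \ref{le:eigen} gives $D_1\ge0$.

Suppose that $r_2r_2'>0$. If $\Delta_0\ne0$, then $X$ has rank at least $2$. If $\Delta_1\ne0$, then $Y\notin\dC X$. So the inequality is strict on a set of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:threshold} for $\Lambda\le1$]
By \eqref{eq:main} and Proposition \ref{pr:sign}, $m_n(1)\le\Lambda^nm_0(1)$. Lemma \ref{le:size}(ii) then gives $S_n\le C\Lambda^n$. At $n=\infty$, equation \eqref{eq:main} reads
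\begin{equation}\label{eq:stationary}
(\Lambda-1)\,m_\infty(1)=\dE D_1(\rho_\infty,\rho_\infty').
\end{equation}
If $\Lambda\le1$, the right side must vanish. Thus, almost surely, one of $\rho_\infty$ and $\rho_\infty'$ is pure. They are independent and have the same law, so $\rho_\infty$ is almost surely pure.
\end{proof}

\section{The defect near the pure states}\label{sec:defect}

In this section and the next, we assume that $\Lambda\ge1$. We write $Z=Z(\rho)$, $Z'=Z(\rho')$ and $Z_n=Z(\rho_n)$. The scale of $Z_n$ is described by
\[
s_n=\big(\dE Z_n^{3/4}\big)^{4/3},\qquad L_n=\ln(1/s_n).
\]
Our aim is to prove that $\dE D_{1+i\omega}(\rho_n,\rho_n')$ is nearly proportional to $\cos(\omega L_n)$.

By invariance, we may assume in all estimates of $D_\beta(\rho,\rho')$ that $\rho$ and $\rho'$ are diagonal with non-increasing entries. We then decompose
\begin{equation}\label{eq:decomp}
\rho=P+R,\quad\rho'=P'+R',\qquad P=(1-Z)e_1e_1^*,\quad P'=(1-Z')e_1e_1^*,
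\end{equation}
where $R,R'\ge0$ have traces $Z$ and $Z'$. Note that $\tr T[W,W']\le\tr W\tr W'$ for $W,W'\ge0$.

\subsection{A priori bounds}

\begin{lemma}\label{le:crude}
For $\theta\in[3/4,1)$ and $\beta\in\cB_\theta$, we have $|D_\beta(\rho,\rho')|\le C_\theta\min(Z,Z')^\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:size}(i), we have $|F_\beta(\rho')|\le C_\theta Z'^\theta$. By the same lemma and Lemma \ref{le:eigen},
\[
\int F_\beta(T[\rho,\rho'])\,d\nu=\int F_\beta(T[\rho,P'])\,d\nu+O_\theta(Z'^\theta)=(1-Z')\lambda_1(\beta)F_\beta(\rho)+O_\theta(Z'^\theta).
\]
Hence $|D_\beta|\le C_\theta Z'^\theta$. The same argument applies to $Z$.
\end{proof}

The next lemma shows that $Z_n$ is of order $s_n$ with probability bounded below, and is rarely much larger. We compare a variable with the minimum of two copies of it, as Dekking and Host did for branching random walks \cite{DH}.

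\begin{lemma}\label{le:apriori}
For all $0\le n\le\infty$:
\begin{enumerate}
\item[(i)] $\dE\min(Z_n,Z_n')\ge cs_n$;
\item[(ii)] $c_\theta s_n^\theta\le\dE Z_n^\theta\le C_\theta s_n^\theta$ for every $\theta\in(0,1)$;
\item[(iii)] $L_0\le C$, and $L_n\le L_{n+1}\le L_n+C$ for finite $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta\in[3/4,1)$. Since $F_\theta$ is concave, $m_{n+1}(\theta)\le m_n(\theta)$. By \eqref{eq:main},
\[
(\Lambda(\theta)-1)\,m_n(\theta)\le\dE D_\theta(\rho_n,\rho_n').
\]
Lemmas \ref{le:size}, \ref{le:Lambda} and \ref{le:crude} turn this into
\begin{equation}\label{eq:DH}
\dE Z_n^\theta\le C_\theta\,\dE\min(Z_n,Z_n')^\theta .
\end{equation}
Taking $\theta=3/4$ and applying Jensen's inequality gives (i).

The right side of \eqref{eq:DH} is at most $C_\theta(\dE Z_n^{\theta/2})^2\le C_\theta s_n^\theta$. This is the upper bound in (ii) for $\theta\ge3/4$. The upper bound for $\theta<3/4$ and the lower bound for $\theta\ge3/4$ follow from Jensen's inequality. For the lower bound when $\theta<3/4$, we use H\"older's inequality to interpolate the moment of order $3/4$ between those of orders $\theta$ and $9/10$.

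For (iii), we have $s_0=1-1/q$. The function $Z^{3/4}$ is concave on the states, so $s_{n+1}\le s_n$. Decompose one of the two inputs along its eigenvectors. Superadditivity and Lemma \ref{le:eigen} give $m_{n+1}(3/4)\ge\lambda_i(3/4)\,m_n(3/4)$ for $i=1,2$. Since $\Lambda(3/4)\ge1$, one of these two factors is at least $1/2$. We conclude because $m_n(3/4)\asymp s_n^{3/4}$.
\end{proof}

\subsection{Expansion of the defect}

With the notation \eqref{eq:decomp}, define the $2\times2$ matrices
\[
A=\Pi(T[P,P']),\qquad B_1=\Pi(T[R,P']),\qquad B_2=\Pi(T[P,R']).
\]
The matrix $A$ has rank at most one. Its trace $\alpha$ satisfies $q^{-2}|T_{111}|^2\le\alpha\le1$. By Lemma \ref{le:app}(ii),
\begin{equation}\label{eq:alpha}
\int\alpha^{-1/2}\,d\nu\le C .
\end{equation}
In particular $\alpha>0$ almost everywhere. Let $e$ be a unit vector in the kernel of $A$, and put $z_i=\langle e,B_ie\rangle$. Then $z_1\le Z$, $z_2\le Z'$ and $z_1+z_2\le1$. To first order, the eigenvalues of $A+B_1+B_2$ are $\alpha$ and $z_1+z_2$. This suggests comparing the defect with
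\begin{align}
\Theta_\omega&=z_1u_\omega\Big(\ln\frac\alpha{z_1}\Big)+z_2u_\omega\Big(\ln\frac\alpha{z_2}\Big)-(z_1+z_2)\,u_\omega\Big(\ln\frac\alpha{z_1+z_2}\Big)\nonumber\\
&=\sum_{i=1}^2z_i\int_{\ln(\alpha/(z_1+z_2))}^{\ln(\alpha/z_i)}\cos(\omega t)\,dt ,\label{eq:Theta}
\end{align}
where $\Theta_\omega=0$ if $z_1z_2=0$. We have $|\Theta_\omega|\le\Theta_0=\sum_iz_i\ln((z_1+z_2)/z_i)$. With $z=\min(z_1,z_2)$, the inequality $\ln(1+x)\le\min(x,\sqrt x)$ gives
\begin{equation}\label{eq:Theta0}
z\ln2\le\Theta_0\le\min\big(z\ln(e/z),\,2\sqrt{z_1z_2}\big).
\end{equation}

\begin{lemma}\label{le:expansion}
For $0\le\omega\le1$,
\[
\Big|D_{1+i\omega}(\rho,\rho')-\int\Theta_\omega\,d\nu\Big|\le C(ZZ')^{9/16}.
\]
\end{lemma}

\begin{proof}
Write $f=f_{1+i\omega}$ and $\gamma=\gamma_{1+i\omega}$. We first claim that, if $B\ge0$, $\tr B\le t$ and $z=\langle e,Be\rangle$, then
\begin{equation}\label{eq:pert}
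\big|f(A+B)-z\,u_\omega(\ln(\alpha/z))\big|\le Ct^{3/2}\alpha^{-1/2}.
\end{equation}
By homogeneity we may take $\alpha=1$. If $t\ge1/2$, both terms on the left are $O(t^{3/2})$. Let $t<1/2$. The eigenvalues of $A+B$ satisfy $1\le w_1\le1+t$ and $w_1w_2=z+\det B$. Hence $w_2/w_1=z+O(t^2)$. By \eqref{eq:gammabound}, $\gamma$ is H\"older continuous with exponent $3/4$ and vanishes at $0$. Therefore
\[
f(A+B)=w_1\gamma(w_2/w_1)=\gamma(z)+O(t^{3/2}).
\]
By \eqref{eq:sine}, $\gamma(z)=z\,u_\omega(\ln(1/z))+O(z^2\ln(1/z))$. This proves \eqref{eq:pert}.

Let $x=\min(Z,Z')$ and $y=\max(Z,Z')$. By Lemma \ref{le:eigen} and \eqref{eq:Ff},
\[
\int f(A+B_1)\,d\nu=(1-Z')\,\lambda_1(1+i\omega)F_{1+i\omega}(\rho),
\]
and similarly for $B_2$. Moreover, $\Pi(T[\rho,\rho'])-A-B_1-B_2$ is positive semidefinite, with trace at most $ZZ'$. Lemma \ref{le:size}(i) with $\theta=3/4$ now gives
\[
D_{1+i\omega}=\int\big(f(A+B_1)+f(A+B_2)-f(A+B_1+B_2)\big)\,d\nu+O(y^{3/2}).
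\]
We apply \eqref{eq:pert} to the three terms and use \eqref{eq:alpha}. The error in the lemma is thus at most $Cy^{3/2}$. By Lemma \ref{le:crude} and \eqref{eq:Theta0}, it is also at most $Cx^{9/10}$. So it is at most
\[
C\,(x^{9/10})^{5/8}(y^{3/2})^{3/8}=C(xy)^{9/16}.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:cos}
Let $0\le n\le\infty$ with $s_n>0$. There is a number $N_n\asymp s_n$ such that, for all $0\le\omega\le1$,
\[
\big|\dE D_{1+i\omega}(\rho_n,\rho_n')-N_n\cos(\omega L_n)\big|\le C\big(\omega s_n+s_n^{9/8}\big).
\]
\end{proposition}

\begin{proof}
We drop the index $n$, and we take $N=\dE\int\Theta_0\,d\nu$.

\emph{Size of $N$.} By \eqref{eq:Theta0}, $N\le C(\dE\sqrt Z)^2\le Cs$. For the lower bound, recall that the second eigenvalue of $\rho$ is at least $Z/q$ and that $1-Z'\ge1/q$. Hence $B_1\ge q^{-2}Z\,vv^*$, with $v=(T_{121},T_{221})$. The range of $A$ is spanned by $(T_{111},T_{211})$, which has norm at most $1$. It follows that $z_1\ge q^{-2}Z|\Delta_1|^2$. In the same way, $z_2\ge q^{-2}Z'|\Delta_2|^2$. Since $|\Delta_i|\le1$,
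\[
\int\Theta_0\,d\nu\ge c\min(Z,Z')\int|\Delta_1\Delta_2|^2\,d\nu .
\]
The last integral is continuous in $\nu$ and positive on $\cK$, so it is bounded below. Lemma \ref{le:apriori}(i) gives $N\ge cs$.

\emph{Location of the phase.} Suppose that $z_1z_2>0$, and put $x_i=z_i/s$. In both integrals of \eqref{eq:Theta}, the variable $t$ satisfies
\[
|t-L|\le1+|\ln\alpha|+|\ln x_1|+|\ln x_2| .
\]
We use $\Theta_0\le2s\sqrt{x_1x_2}$ and $\sqrt x\,(1+|\ln x|)\le C(1+x^{3/4})$. This gives
\[
|\Theta_\omega-\Theta_0\cos(\omega L)|\le C\omega s\,(1+|\ln\alpha|)\big(1+(Z/s)^{3/4}\big)\big(1+(Z'/s)^{3/4}\big).
\]
We integrate against $\nu$ using \eqref{eq:alpha}, and we take expectations. By the definition of $s$, the result is at most $C\omega s$. Finally, the error term of Lemma \ref{le:expansion} has expectation $C(\dE Z^{9/16})^2\le Cs^{9/8}$.
\end{proof}

\section{Proofs of Theorems \ref{th:threshold}--\ref{th:crit}}\label{sec:proofs}

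\subsection{Comparison with the linear equation}

Put $G_n(\omega)=m_n(1+i\omega)$, and recall that $\mu(\omega)=\Lambda(1+i\omega)$. The linearized recursion is $G_{n+1}=\mu G_n$. According to the position of $\omega L_n$ with respect to $\pi/2$, it bounds the true recursion from above or from below.

\begin{lemma}\label{le:comp}
For every $\delta\in(0,1/2)$, there is $\omega_\delta>0$ with the following property. Suppose that $0<\omega\le\omega_\delta$ and $1\le\omega L_n\le2.8$. Then:
\begin{enumerate}
\item[(i)] $cs_n\le G_n(\omega)\le C_\theta s_n^\theta$ for every $\theta\in[3/4,1)$;
\item[(ii)] if $\omega L_n\ge\pi/2+\delta$, then $G_{n+1}(\omega)\ge\mu(\omega)G_n(\omega)$;
\item[(iii)] if $\omega L_n\le\pi/2-\delta$, then $G_{n+1}(\omega)\le\mu(\omega)G_n(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (i) follows from $|F_{1+i\omega}|\le C_\theta Z^\theta$ and Lemma \ref{le:apriori}(ii). For the lower bound, let $W$ be a $2\times2$ matrix with eigenvalues $0<w_2\le w_1\le1$. Put $\ell=\ln(w_1/w_2)$. By \eqref{eq:sine},
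\[
f_{1+i\omega}(W)=w_2\,\frac{\ell}{1-e^{-\ell}}\,\frac{\sin(\omega\ell)}{\omega\ell}.
\]
If $\omega\ell\le3$, this is at least $cw_2$. If $\omega\ell>3$, then $w_2\le e^{-3/\omega}$, and \eqref{eq:gammabound} with $\theta=29/30$ gives $|f_{1+i\omega}(W)|\le Ce^{-2.9/\omega}$. In all cases,
\[
f_{1+i\omega}(W)\ge cw_2-Ce^{-2.9/\omega}.
\]
By \eqref{eq:Ff} and Lemma \ref{le:size}(ii), we get $G_n(\omega)\ge c\,\dE Z_n-Ce^{-2.9/\omega}$. Since $\dE Z_n\ge s_n\ge e^{-2.8/\omega}$, this proves (i) for small $\omega$.

In cases (ii) and (iii), $\cos(\omega L_n)$ is respectively at most $-\sin\delta$ and at least $\sin\delta$. The error in Proposition \ref{pr:cos} is at most $C(\omega+e^{-1/(8\omega)})s_n$. For small $\omega$, it is less than $N_n\sin\delta$. So $\dE D_{1+i\omega}$ has the sign of the cosine, and we conclude with \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem \ref{th:threshold}: the mixed phase}

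\begin{lemma}\label{le:barrier}
There is $\omega_*>0$ such that, if $0<\omega\le\omega_*$ and $\mu(\omega)\ge1$, then $L_\infty\le2.7/\omega$.
\end{lemma}

\begin{proof}
Suppose that $\omega L_n>2.7$ for some finite $n$. Let $n_2$ be the first such time, and let $n_1$ be the first time at which $\omega L_n\ge2$. For small $\omega$, Lemma \ref{le:apriori}(iii) gives $\omega L_{n_1}\le2.1$ and $\omega L_{n_2}\le2.8$. We apply Lemma \ref{le:comp}(i) and (ii) with $\delta=2/5$. They show that $G_n(\omega)$ is positive and non-decreasing for $n_1\le n\le n_2$. Taking $\theta=9/10$ in (i), we obtain
\[
ce^{-2.1/\omega}\le G_{n_1}(\omega)\le G_{n_2}(\omega)\le Ce^{-2.43/\omega}.
\]
This is false for small $\omega$. So $L_n\le2.7/\omega$ for all finite $n$, and $L_n\to L_\infty$.
\end{proof}

If $\Lambda>1$, then $\mu(\omega)\ge1$ for all small $\omega$. Hence $s_\infty>0$, so $S_\infty>0$. The proof of Theorem \ref{th:threshold} is complete.\qed

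\subsection{Proof of Theorem \ref{th:near}}

Let $\veps=\Lambda-1$ be positive and small. We write $s=s_\infty>0$ and $L=L_\infty$. By Lemma \ref{le:Lambda}, the equation $\mu(\omega)=1$ has a smallest positive root $\omega_0$. It satisfies $\sigma^2\omega_0^2/2=\veps+O(\veps^2)$, so that
\begin{equation}\label{eq:omega0}
\frac\pi{2\omega_0}=\frac{\pi\sigma}{\sqrt{8\veps}}+O(\sqrt\veps).
\end{equation}

\paragraph{Step one: the transition is continuous.}
We claim that $s\to0$ as $\veps\to0$, uniformly on $\cK$. Take a sequence $\nu_k\in\cK$ along which $\veps\to0$. After passing to a subsequence, $\nu_k$ converges to some $\nu\in\cK$, and the corresponding states $\rho_\infty$ converge in law to some $\rho$. The function $F_1$ is continuous, so $D_1$ is jointly continuous in the node law and the two states. Passing to the limit in \eqref{eq:stationary} gives $\dE D_1(\rho,\rho')=0$ for the node law $\nu$. By Proposition \ref{pr:sign}, $\rho$ is almost surely pure. Hence $s\to0$ along the subsequence, and the claim follows.

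\paragraph{Step two: a quarter of a period.}
At $n=\infty$ and $\beta=1+i\omega_0$, equation \eqref{eq:main} says that the mean defect vanishes. By Proposition \ref{pr:cos},
\begin{equation}\label{eq:quant}
|\cos(\omega_0L)|\le C(\omega_0+s^{1/8}).
\end{equation}
By step one, the right side tends to $0$. By Lemma \ref{le:barrier}, $0\le\omega_0L\le2.7$, and the only zero of the cosine in this interval is $\pi/2$. Therefore $\omega_0L\to\pi/2$. In particular $s\le e^{-1/\omega_0}$ for small $\veps$, and the right side of \eqref{eq:quant} is $O(\omega_0)$. So $\omega_0L=\pi/2+O(\omega_0)$. Together with \eqref{eq:omega0}, this gives
\[
s\asymp\exp\Big(-\frac{\pi\sigma}{\sqrt{8\veps}}\Big).
\]
The statement on the moments of $Z(\rho_\infty)$ now follows from Lemma \ref{le:apriori}(ii).

\paragraph{Step three: the entropy.}
We combine \eqref{eq:stationary} with Proposition \ref{pr:cos} at $\omega=0$. For small $\veps$,
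\[
\veps\,m_\infty(1)=N_\infty+O(s^{9/8})\asymp s .
\]
By Lemma \ref{le:size}(ii), $S_\infty\asymp m_\infty(1)\asymp s/\veps$. This proves Theorem \ref{th:near}.\qed

\subsection{Proof of Theorem \ref{th:crit}}

Let $\Lambda=1$. By Theorem \ref{th:threshold} and Lemma \ref{le:apriori}(iii), $L_n$ increases to infinity with bounded increments. Let $\tau(x)$ be the first $n$ such that $L_n\ge x$. Thus $L_{\tau(x)}=x+O(1)$. Fix $\delta\in(0,1/10)$, and put
\[
n_1=\tau(x),\qquad n_2=\tau((1+\delta)x),\qquad\omega_+=\frac{\pi/2+\delta}{x},\qquad\omega_-=\frac{\pi/2-\delta}{(1+\delta)x}.
\]
For large $x$ and $n_1\le n\le n_2$, we have $1\le\omega_\pm L_n\le2.8$. In Lemma \ref{le:comp}(i), the exponent $\theta$ can be taken arbitrarily close to $1$. Hence, as $x\to\infty$,
\[
\ln G_{n_2}(\omega_\pm)-\ln G_{n_1}(\omega_\pm)=-\delta x+o(x).
\]
For $n_1\le n<n_2$, part (ii) of the lemma applies to $\omega_+$ and part (iii) applies to $\omega_-$. Therefore
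\[
(n_2-n_1)\ln\mu(\omega_+)\le-\delta x+o(x),\qquad(n_2-n_1)\ln\mu(\omega_-)\ge-\delta x+o(x).
\]
Since $\ln\mu(\omega)\sim-\sigma^2\omega^2/2$ as $\omega\to0$, we obtain
\[
\frac{2\delta x^3(1+o(1))}{\sigma^2(\pi/2+\delta)^2}\le\tau((1+\delta)x)-\tau(x)\le\frac{2\delta(1+\delta)^2x^3(1+o(1))}{\sigma^2(\pi/2-\delta)^2}.
\]
We sum these bounds along $x=(1+\delta)^k$, use the monotonicity of $\tau$, and let $\delta\to0$. This gives
\[
\tau(x)\sim\frac{8x^3}{3\pi^2\sigma^2},\qquad\text{that is,}\qquad L_n\sim\Big(\frac{3\pi^2\sigma^2n}8\Big)^{1/3}.
\]
By Lemmas \ref{le:size}(ii) and \ref{le:apriori}(ii), $cs_n\le S_n\le C_\theta s_n^\theta$ for every $\theta\in[3/4,1)$. So $\ln S_n\sim-L_n$.\qed

\section{Proof of Corollary \ref{cor:haar}}\label{sec:haar}

If $p=1$, the output of every node is pure. Let $p<1$. When the second measurement takes place, the Kraus operator has rank one and does not contribute to $\Lambda(\beta)$. Otherwise there are $q$ outcomes, and each Kraus operator consists of $q$ rows of a Haar unitary of size $q^2$. Such an operator is almost surely not split. So the node law is branching, and the node laws with $0\le p\le1/2$ form a compact set.

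By homogeneity, we may compute with the Kraus operators without normalizing them. The matrices $M_1$ and $M_2$ are then distributed as the $q\times q$ corner $M$ of a Haar unitary of size $q^2$. Thus
\[
\Lambda(\beta)=2q(1-p)\,\dE\big[a^{1-\beta}b^\beta\big],\qquad a=a(MM^*),\quad b=b(MM^*).
\]
The variable $a$ has the law $\mathrm{Beta}(q,q^2-q)$. Given the first row of the unitary, the second row is uniform on the unit sphere of its orthogonal complement, which has dimension $q^2-1$. The variable $b$ is the squared norm of the projection of this row onto a fixed subspace of that complement, of dimension $q-1$. So $b$ is independent of $a$ and has the law $\mathrm{Beta}(q-1,q^2-q)$. For a positive integer $l$, the moment of order $z$ of $\mathrm{Beta}(j,l)$ is $\prod_{k=j}^{j+l-1}k/(k+z)$. We find
\[
\mu(\omega)=\frac{2q(1-p)}{q+1}\prod_{k=q}^{q^2-1}\frac{k^2}{k^2+\omega^2}.
\]
Hence $\Lambda-1=\frac{2q}{q+1}(p_c-p)$ and $\sigma^2=2v_q$. The corollary follows from Theorems \ref{th:threshold}, \ref{th:near} and \ref{th:crit}.\qed

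\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

We prove here the three facts on rotated tensors that were used above.

\begin{lemma}\label{le:app}
Let $\nu$ be a node law.
\begin{enumerate}
\item[(i)] For $\nu$-almost every tensor which is not split, $\Delta_0\Delta_1\Delta_2\ne0$.
\item[(ii)] $\int|T_{111}|^{-1}\,d\nu$ is bounded by a constant which depends only on $q$.
\item[(iii)] If $\nu$ is branching, then $\int b_1\ln^2(a_1/b_1)\,d\nu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By invariance, it is enough to consider the image of a fixed tensor $T$ under \eqref{eq:inv}, with $U_0,U_1,U_2$ independent Haar unitaries.

(i) The minor $\Delta_0$ is a real analytic function on the connected group $U(q)^3$. If it vanishes with positive probability, it vanishes identically. In that case, every matrix $(\sum_kx_kT_{kij})_{i,j}$ with $x\in\dC^q$ has rank at most one. Two matrices of rank one whose sum has rank at most one have the same column space or the same row space. It follows that all the non-zero matrices of this linear space share their column space, or that they all share their row space. So $T$ is split. The minors $\Delta_1$ and $\Delta_2$ are obtained by permuting the three indices.

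(ii) Let $x$ be uniform on the unit sphere of $\dC^q$. Then $\dE|x_1|^{-1}<\infty$. Let $K$ be a non-zero matrix with $q$ columns, with operator norm $\|K\|$ and Hilbert--Schmidt norm $|K|$. If $v$ is a top right singular vector of $K$, then $|Kx|\ge\|K\|\,|\langle v,x\rangle|$. Hence $\dE|Kx|^{-1}\le C|K|^{-1}$. The rotated entry $T_{111}$ is obtained by contracting the three indices of $T$ with independent uniform vectors. We apply the last bound three times.

(iii) Let $T$ be a tensor which is not split. By (i), $a_1b_1\ge|\Delta_1|^2>0$ almost surely. Suppose that $a_1=b_1$ almost surely. By continuity, $a_1^2=\det\Pi(M_1M_1^*)$ for all rotations. Put $M(v)=T(\,\cdot\otimes v)$. The identity shows that the quadratic form of $M(v)M(v)^*$ is constant on the unit sphere of every two-dimensional subspace. So $M(v)$ is a multiple of a unitary for every $v$.

Take two vectors $v,v'$. The homogeneous polynomial $\det(tM(v)+t'M(v'))$ has a zero $(t,t')\ne(0,0)$. The matrix $M(tv+t'v')$ is singular and is a multiple of a unitary, so it is zero. Thus all the matrices $M(v)$ are proportional to each other, and $T$ is split. This is a contradiction.
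\end{proof}

\end{document}
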